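# A classification of affine GARCH models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which GARCH models are affine, that is, have the exponential-affine characteristic function on which semi-analytical option pricing rests. For a heteroskedastic model with any finite number of volatility components, we assume only that some linear combination of the components is convex and nonlinear in the return. No density, moment or differentiability is required. Such a model is affine if and only if it belongs to one of two explicit families. Only one family has a finite mean. It contains the Heston–Nandi model, the inverse Gaussian GARCH model, and a new model with two exponential tails. For i.i.d. innovations with finite variance, and for Gaussian returns on several assets, we obtain the classification without any restriction on the recursion.

**Keywords:** GARCH; Affine process; Volatility component; Fat tails; Option pricing.

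## 1 Introduction

Empirical work on index options favors models with several volatility components and non-Gaussian returns; see Christoffersen et al. (2008, 2010) and Babaoğlu et al. (2018). Two further properties make a model practical. Its volatility should be computable from past returns, as in any GARCH model. It should also be affine, so that options can be priced by Fourier inversion.

Few models have both properties. Heston and Nandi (2000) combine Gaussian returns with a particular quadratic recursion. Christoffersen et al. (2006) combine inverse Gaussian returns with a recursion in the shock and its reciprocal. The component models above and the multi-asset model of Escobar-Anel et al. (2020) reuse these mechanisms. Other distributions have come at a cost. Mercuri (2008) makes the variance linear in a one-sided shock, while Ornthanalai (2014) uses shocks that must be filtered. Ballestra, D'Innocenzo and Tezza (2024) drive two components with two unobserved Gaussian factors, and suggest looking for fat-tailed innovations that keep their model affine.

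In continuous time, Duffie et al. (2003) characterize regular affine processes on the canonical state space. In discrete time, Darolles et al. (2006) and Badescu et al. (2019) take the affine transform as a hypothesis and develop its consequences. The closest characterization is due to Augustyniak et al. (2026). For recursions assumed quadratic in a symmetric i.i.d. innovation with all moments, they find the loadings that give polynomial conditional moments. To our knowledge, the affine GARCH models themselves have not been classified.

In this paper we classify them, treating both the return distribution and the recursion as unknown. Theorem 1 shows that an affine model with a convex, nonlinear news impact curve and a finite mean is driven by the pair
$$\left(Z\sqrt{h+\kappa^2Z^2},\;Z^2\right),$$
where $Z^2$ is chi-squared and $h$ is affine in the state. This answers the question of Ballestra et al. (2024) in both directions: two-sided exponential tails are attainable, whereas power tails with a finite mean are not. Theorem 2 removes convexity for i.i.d. innovations and for Gaussian vector returns.

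The distributions that appear are classical. They are transforms of the inverse Gaussian mixtures of Jørgensen et al. (1991), which include the law of Birnbaum and Saunders (1969). Related convolution properties were studied by Tweedie (1957), Khatri (1962) and Barndorff-Nielsen and Blæsild (1983). We also borrow from Daniels (1980) and Blæsild and Jensen (1985) the idea of identifying a law from the exactness of a Laplace expansion. Those results concern repeated sampling under regularity conditions. Here the regularity and the dependence on the state must both be deduced from affinity.

Section 2 gives the classification and its multi-factor version. Section 3 treats arbitrary recursions, Section 4 covers option pricing, and Section 5 concludes. The proofs are in the appendix.

## 2 Modeling Returns with an Observable State

Let the state $v_t$ range over an open convex set $D\subset\mathbb R^d$. It may contain several components and their lags. A *GARCH model* specifies, for each $v\in D$, a law $P_v$ on $\mathbb R$ and a Borel map $F_v:\mathbb R\to\mathbb R^d$, with
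$$R_t\mid\mathcal F_{t-1}\sim P_{v_t},\qquad v_{t+1}=F_{v_t}(R_t).$$
We write $(v,R,v^+)$ for $(v_t,R_t,v_{t+1})$. The classification concerns a single step, so it does not require $v^+\in D$.

**Definition 1.** The model is *affine* if there are complex-valued $A$ and $B$ such that
$$\mathbb E_v\,e^{i(uR+w\cdot v^+)}=e^{A(u,w)+B(u,w)\cdot v},\qquad (u,w)\in\mathbb R^{1+d},\ v\in D.$$

In an affine model, the law $\mu_v$ of any fixed linear image of $(R,v^+)$ is weakly continuous in $v$ and satisfies
$$\mu_v*\mu_{v'}=\mu_{\bar v}*\mu_{\bar v},\qquad \bar v=(v+v')/2.\tag{1}$$
We call such a family *additive*. The necessity parts of our theorems use only additivity. They therefore also apply when affinity is defined through the moment generating function near the origin.

**Assumption 1.**

(i) The laws $P_v$ are not all translates of one law.

(ii) For some $\ell\in\mathbb R^d$, each function $\ell\cdot F_v$ is continuous and convex on an interval carrying $P_v$, and at least one of them is not $P_v$-almost surely affine.

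Condition (i) is heteroskedasticity. Condition (ii) holds for the news impact curves of the GARCH, NGARCH, GJR and EGARCH models under the usual sign restrictions; see Engle and Ng (1993). The remaining components of $F_v$ need only be measurable.

### 2.1 Two Affine Families

For $h>0$ we define two types of pairs $(X,Z^2)$. Let $\varphi$ be the standard normal density.

**Type I.** For $\kappa\ge0$ and $|\rho|\le1$,
$$Z\text{ has density }\ \varphi(z)\Big(1+\frac{\rho\kappa z}{\sqrt{h+\kappa^2z^2}}\Big),\qquad X=Z\sqrt{h+\kappa^2Z^2}.$$

**Type II.** $Z$ is standard normal and $X=\pm h^2/Z^2$, with a fixed sign.

In both cases $Z^2\sim\chi^2_1$.

**Proposition 1.** *Put $p_\pm=1-2w\mp2\kappa u$. For Type I and $\operatorname{Re}p_\pm>0$, we have $\mathbb Ee^{uX+wZ^2}=P(u,w)e^{hQ(u,w)}$, where*
$$P(u,w)=\frac{1+\rho}{2\sqrt{p_+}}+\frac{1-\rho}{2\sqrt{p_-}},\qquad Q(u,w)=\frac{2u^2}{(\sqrt{p_+}+\sqrt{p_-})^2}.$$
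*For Type II, $\operatorname{Re}(\pm u)\le0$ and $\operatorname{Re}w<1/2$,*
$$\mathbb Ee^{uX+wZ^2}=(1-2w)^{-1/2}\exp\big(-h\sqrt{\mp2u}\sqrt{1-2w}\big).$$

Let $h=h(v)$ be a positive, nonconstant affine function on $D$. For a constant matrix $\beta$, constant vectors $\lambda,\omega,a,b$ and scalars $r,\nu$, consider
$$R=r+\lambda\cdot v+X+\nu Z^2,\qquad v^+=\omega+\beta v+aX+bZ^2.\tag{2}$$
We require $|\nu|\le\kappa$ for Type I and $\pm\nu\le0$ for Type II. These are the conditions under which $(v,R)$ determines $(X,Z^2)$, so that (2) is a GARCH model.

### 2.2 Classification

Let $\mu_v$ now denote the law of $(R,Y)$, where $Y=\ell\cdot v^+$. Write $z=(x,y)$ for a point of the plane, put $\xi_\theta=(\theta,-1)$, and define
$$K_v(\theta)=\sup_{z\in\operatorname{supp}\mu_v}\xi_\theta\cdot z,\qquad E_v=\{z:\xi_\theta\cdot z\le K_v(\theta)\text{ for all }\theta\}.$$
In the next four lemmas, $(\mu_v)$ is additive and Assumption 1(ii) holds. The first shows that heteroskedasticity forces the convex set $E_v$ to change shape.

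**Lemma 1.** *The support of $\mu_v$ lies in $\partial E_v$. The interior $\Theta$ of $\{K_v<\infty\}$ is nonempty and independent of $v$, and $K_v(\theta)$ is affine in $v$ for $\theta\in\Theta$.*

*Let $D'$ be the intersection of $D$ with an affine subspace. If $K_v-K_{v'}$ is affine on $\Theta$ for all $v,v'\in D'$, then the $\mu_v$, $v\in D'$, are translates of one law by vectors affine in $v$.*

We next restrict $v$ to a segment, parametrized affinely by $h$ in an open interval $I$, and put $J=\partial_hK_h$. The following lemma supplies the smoothness that we have not assumed.

**Lemma 2.** *The function $J$ is real-analytic on $\Theta$. Put $z(\theta)=(J'(\theta),\theta J'(\theta)-J(\theta))$. Suppose that $z_0\in\operatorname{supp}\mu_h$ and*
$$z_0+\delta z(\theta_1)\notin E_{h+\delta}\quad\text{for some }\theta_1\in\Theta,\ h+\delta\in I.\tag{3}$$
*Then, near $z_0$, the boundary $\partial E_h$ is an analytic curve contained in $\operatorname{supp}\mu_h$, and $\mu_h$ has an analytic density on it.*

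**Lemma 3.** *Suppose that $J$ is not affine. After an affine change of $h$, we have $I\subset(0,\infty)$ and the following holds. There are a point $z_*$ and an open arc $t\mapsto\gamma(t)$ of a nondegenerate conic such that $z_*+h\gamma$ is an arc of $\partial E_h$, on which $\mu_h$ is given by*
$$\sqrt h\,e^{h\psi(t)}m(t)\,dt.\tag{4}$$
*Here $\psi(t)$ is an affine function of $\gamma(t)$. For a parabola, we may take $\gamma$ to be an affine image of $(t,t^2)$, with $m=c_1+c_2t$. For a hyperbola, we may take it to be an affine image of $(e^t,e^{-t})$, with $m=c_1e^{t/2}+c_2e^{-t/2}$.*

**Lemma 4.** *In the setting of Lemma 3, $K_h-hJ$ is affine on $\Theta$. After rescaling $h$, the measure $\mu_h$ is the law of $c(h)+aX+bZ^2$. Here $c$ is affine, $a,b\in\mathbb R^2$ are linearly independent, and $(X,Z^2)$ is of Type I or II, with all parameters other than $h$ fixed.*

We can now state the main result.

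**Theorem 1.** *A GARCH model satisfying Assumption 1 is affine if and only if the conditional law of $(R,v^+)$ is given by (2), with a pair of Type I or Type II.*

Type II returns have no mean, and Type I returns have exponential moments. Hence conditional power tails with a finite mean are impossible. Moreover, however many components the state has, the conditional return law depends on it only through a location and the single index $h(v)$.

Suppose instead that every component is linear in the return, $v^+=c(v)+b(v)R$. Then (1) forces the supporting lines to be parallel, so $b$ is constant and $c$ is affine. Any affine family of return laws is then allowed. Together with Theorem 1, this settles all heteroskedastic models whose components are each convex or concave.

Some shape condition is necessary. Let $R=Z+N$, where $Z$ is standard normal and $N$ is an independent Poisson variable with mean $v$. The recursion $v^+=\omega+\beta v+\alpha(1-\cos2\pi R)$ gives an affine model that is not of the form (2).

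### 2.3 Three Nested Models

Take $d=1$ and $v=h$. For $\kappa>0$, the substitution $Z=(\sqrt h/\kappa)\sinh(T/2)$ gives
$$X=\frac h{2\kappa}\sinh T,\qquad Z^2=\frac h{2\kappa^2}(\cosh T-1).\tag{5}$$

#### 2.3.1 The Heston–Nandi Model

For $\kappa=0$, $Z$ is normal and $X=\sqrt h\,Z$. This is the model of Heston and Nandi (2000).

#### 2.3.2 The Inverse Gaussian Model

For $\nu=\kappa>0$ and $\rho=-1$, the return is affine in $he^T$, which is inverse Gaussian. The recursion is affine in $he^T$ and $he^{-T}$. This case and its mirror image give the model of Christoffersen et al. (2006), whose returns are bounded on one side.

#### 2.3.3 A Model with Two Fat Tails

For $\nu=\rho=0$ and $2|\gamma|\kappa\le1$, Type I contains
$$\begin{aligned}R_t&=r+\lambda h_t+X_t,\qquad X_t=Z_t\sqrt{h_t+\kappa^2Z_t^2},\qquad Z_t\overset{\text{i.i.d.}}{\sim}N(0,1),\\ h_{t+1}&=\omega+\beta h_t+\alpha\,(Z_t^2-2\gamma X_t+\bar\gamma h_t),\end{aligned}\tag{6}$$
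where $\bar\gamma=2\gamma^2/(1+\sqrt{1-4\gamma^2\kappa^2})$. By (5), the last bracket is nonnegative, so $\omega>0$ and $\alpha,\beta\ge0$ keep $h_t$ positive.

For $\kappa>0$, both tails of $X_t$ are exponential. Its conditional variance is $h_t+3\kappa^2$, and its fourth cumulant is $12\kappa^2h_t+78\kappa^4$. The likelihood is explicit, because $Z_t^2=2X_t^2/(h_t+\sqrt{h_t^2+4\kappa^2X_t^2})$. This one-parameter extension of the Heston–Nandi model appears to be new.

### 2.4 Several Driving Factors

Theorem 1 also covers models built like that of Ballestra et al. (2024), in which the state is latent. Let $D$ be a product of open intervals and
$$R=r+\lambda\cdot v+\sum_{j=1}^dR_j,\qquad v^+=\omega+\beta v+\sum_{j=1}^d\alpha_jY_j,\qquad \alpha_j\in\mathbb R^d\setminus\{0\}.$$
Given $v$, the $R_j$ are independent, the law of $R_j$ depends only on $v_j$, and $Y_j$ is a function of $(v_j,R_j)$.

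**Corollary 1.** *Suppose that each triple $(v_j,R_j,Y_j)$ satisfies Assumption 1 in place of $(v,R,v^+)$. The model is affine if and only if each triple has the form (2).*

The model of Ballestra et al. (2024) has two factors with $\kappa=0$. Taking $\kappa>0$ in either factor, as in (6), gives a fat-tailed affine extension. Corollary 1 lists all such extensions.

## 3 Arbitrary Recursions and Several Assets

For the usual return equations, no shape condition is needed. In this section $F_v$ is an arbitrary Borel map. Definition 1 extends to $R\in\mathbb R^k$ by taking $u\in\mathbb R^k$.

**Theorem 2.**

*(a) Let $R=m(v)+\sigma(v)Z$ be scalar, where $\sigma>0$ is nonconstant and $Z$ has a fixed law with mean zero and variance one. If the model is affine, then $Z$ is normal.*

*(b) Let $R\sim N(m(v),\Sigma(v))$ in $\mathbb R^k$, with $\Sigma(v)$ positive definite. Suppose that $\Sigma(v)-\Sigma(v')$ is positive definite for some $v,v'$. The model is affine if and only if $m$ and $\Sigma$ are affine and each component of $v^+$ almost surely has the form*
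$$c(v)+a\cdot X+X^\top\Sigma(v)^{-1}SX,\qquad X=R-m(v).\tag{7}$$
*Here $c$ is affine, $a$ and $S$ are constant, and $S\Sigma(v)$ is symmetric for every $v$.*

For $k=1$, (7) is the Heston–Nandi recursion. Thus no measurable recursion makes a heteroskedastic model with non-Gaussian i.i.d. innovations of finite variance affine.

If $\Sigma(v)$ ranges over an open set of symmetric matrices, the symmetry condition forces $S$ to be a multiple of the identity. The only quadratic statistic available is then $X^\top\Sigma^{-1}X$. For $k\ge2$, this rules out an affine model that updates such a covariance matrix with $XX^\top$, as the BEKK model of Engle and Kroner (1995) does.

## 4 Option Pricing

Specify a Type I model under the pricing measure, with $|\rho|<1$, $h(v)=h_0+h_1\cdot v$, a recursion that preserves $D$, and $R_t=\ln(S_t/S_{t-1})$. Let $r_f$ be the risk-free rate. By Proposition 1, the discounted price is a martingale if
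$$2(\kappa+\nu)<1,\qquad r+\lambda\cdot v=r_f-\ln P(1,\nu)-h(v)Q(1,\nu).$$

**Proposition 2.** *Under these conditions, for $0\le\operatorname{Re}\phi\le1$ and maturity $n$,*
$$\mathbb E[S_n^\phi\mid\mathcal F_t]=S_t^\phi\,e^{A_t+B_t\cdot v_{t+1}}.$$
*Here $A_n=0$, $B_n=0$ and, with $u=\phi+a\cdot B_{t+1}$ and $w=\nu\phi+b\cdot B_{t+1}$,*
$$\begin{aligned}A_t&=A_{t+1}+\phi r+\omega\cdot B_{t+1}+\ln P(u,w)+h_0Q(u,w),\\ B_t&=\phi\lambda+\beta^\top B_{t+1}+Q(u,w)h_1.\end{aligned}$$

European option prices follow by the Fourier inversion used in Heston and Nandi (2000).

## 5 Conclusions

Under a convex, nonlinear news impact curve, the Heston–Nandi and inverse Gaussian models are boundary cases of a single family. That family contains every heteroskedastic affine GARCH model with a finite mean. Its interior offers skewness and two exponential tails, together with an explicit likelihood and semi-analytical option prices.

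Two cases remain open. One is non-convex recursions with innovations that are not i.i.d. of finite variance. The other is non-Gaussian returns on several assets. We have also not tested model (6) on data.

## Appendix

We use two facts repeatedly. First, a measurable midpoint-affine function on an open convex set is affine. Second, suppose a property holds at $\bar v$ exactly when it holds at both $v$ and $v'$. Then it holds everywhere or nowhere, because the set where it holds and its complement are both open. We call this the *dichotomy*.

*Proof of Proposition 1.* For $\kappa=0$ this is a Gaussian integral. For $\kappa>0$, use (5). The density of $T$ is
$$\frac{\sqrt h}{2\kappa\sqrt{2\pi}}\Big(\frac{1+\rho}2e^{T/2}+\frac{1-\rho}2e^{-T/2}\Big)e^{-Z^2/2},$$
and
$$uX+\Big(w-\frac12\Big)Z^2=\frac h{8\kappa^2}\big(p_++p_--p_+e^T-p_-e^{-T}\big).$$
Now apply the classical identity
$$\int_{\mathbb R}e^{t/2}\exp(-pe^t-qe^{-t})\,dt=\sqrt{\pi/p}\;e^{-2\sqrt p\sqrt q},\qquad \operatorname{Re}p>0,\ \operatorname{Re}q\ge0,$$
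and its reflection in $t$. The resulting exponent is $h(\sqrt{p_+}-\sqrt{p_-})^2/(8\kappa^2)=hQ$. Type II follows from the same identity with $Z^2=he^t$. $\square$

*Proof of Lemma 1.* By (1), the dichotomy applies to being carried by a line of given direction. Hence no $\mu_v$ is carried by a line.

The convex conjugate $K_v^*$ is at least $\ell\cdot F_v$ on the interval of Assumption 1, and at most $\ell\cdot F_v$ almost surely. So $\mu_v$ is carried by the graph of $K_v^*$, whose epigraph is $E_v$. This function has two distinct supporting slopes, so $\Theta\ne\emptyset$. By (1), $K_v+K_{v'}=2K_{\bar v}$. The two facts above now give the assertions about $\Theta$ and $K_v$.

For the last claim, translate the measures so that $E_v$ is the epigraph of one function $f$ for all $v\in D'$. This preserves additivity. Choose $\theta$ such that $f(x)-\theta x$ has a unique minimizer $x_0$, interior to the domain of $f$. Every $P_v$ charges both sides of $x_0$. Define the convex functions
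$$f_\pm(x)=\big(f(x)-f(x_0)-\theta(x-x_0)\big)\mathbf 1_{\{\pm(x-x_0)>0\}}.$$

For fixed $x+x'$, both sums $f_\pm(x)+f_\pm(x')$ are nondecreasing in $|x-x'|$. Their total is $f(x)+f(x')$ plus a constant. Each is therefore a function of $(x+x',f(x)+f(x'))$. Consequently the laws of $(f_+(R),f_-(R))$ satisfy (1), and
$$g_v(s,t)=\mathbb E_ve^{-sf_+(R)-tf_-(R)}$$
is exponential-affine in $v$ for $s,t\ge0$. Since $f_+f_-=0$,
$$g_v(s,t)+1=g_v(s,0)+g_v(0,t).$$

Let $s,t>0$. If $g_v(s,t)$ depended on $v$, linear independence of exponentials would force one term on the right to equal $1$. But both are smaller than $1$. Thus the law of $(f_+(R),f_-(R))$ does not depend on $v$. The map $(f_+,f_-)$ is injective, so neither does the translated $\mu_v$. $\square$

*Proof of Lemma 2.* We use three standard results; see Hörmander (1990, Sections 4.1, 8.4, 8.5 and 9.6) and Sjöstrand (1982). Write $WF_A$ for the analytic wave front set.

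* **(F1)** On a connected open set, a family of subharmonic functions that is locally bounded above, and bounded below at one point, is bounded in $L^1_{\rm loc}$.
* **(F2)** Let $\mu$ be a finite real measure. Suppose that $\int e^{iN\eta'\cdot z-N|z-z'|^2/2}\mu(dz)$ decays exponentially as $N\to\infty$, uniformly for $(z',\eta')$ near $(z_0,\eta)$. Then $(z_0,\pm\eta)\notin WF_A(\mu)$.
* **(F3)** Multiplication by an analytic function does not enlarge $WF_A$. If $\mu$ has compact support and $(z,\pm\eta)\notin WF_A(\mu)$ whenever $\eta\cdot z=t_0$, then its image under $z\mapsto\eta\cdot z$ has an analytic density near $t_0$.

*Step 1: analyticity of $J$.* On the open convex cone $C=\{w\xi_\theta:w>0,\theta\in\Theta\}$, put $H_h(w\xi_\theta)=wK_h(\theta)$ and $H(w\xi_\theta)=wJ(\theta)$. The transform $L_h(\zeta)=\int e^{\zeta\cdot z}\mu_h(dz)$ is holomorphic on $\mathcal T=C+i\mathbb R^2$, and
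$$|L_h(\zeta)|\le e^{H_h(\operatorname{Re}\zeta)},\qquad N^{-1}\ln L_h(N\xi)\to H_h(\xi)\quad(\xi\in C).\tag{8}$$

By (1), $\ln L_h$ is affine in $h$ on $C$. Call its slope $B$. For every integer $n\ge1$,
$$L_{h+\delta}/L_h=(L_{h+\delta/n}/L_h)^n$$
on $C$, and hence as meromorphic functions on $\mathcal T$. A nonzero meromorphic function that is an $n$-th power for every $n$ has neither zeros nor poles. Since $\mathcal T$ is convex, $B$ extends holomorphically to it, with $L_{h+\delta}=L_he^{\delta B}$.

By (8) and (F1), the functions $N^{-1}\ln|L_h(N\zeta)|$, $N\ge1$, are bounded in $L^1_{\rm loc}$. The harmonic functions $N^{-1}\operatorname{Re}B(N\zeta)$ are therefore locally bounded. As $B$ is real on $C$, the functions $N^{-1}B(N\zeta)$ form a normal family. They converge to $H$ on the uniqueness set $C$. Hence $H$ extends holomorphically and
$$N^{-1}B(N\zeta)\to H(\zeta)\quad\text{locally uniformly on }\mathcal T.\tag{9}$$
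In particular, $J$ is analytic and $\nabla H(\xi_\theta)=z(\theta)$.

*Step 2: exponential decay.* Put $\eta_1=\xi_{\theta_1}$. By (3), there are $\xi\in C$ and $c,\varrho>0$ such that
$$H_{h+\delta}(\xi)-\delta\,\xi\cdot\nabla H(\eta)\le\xi\cdot z_0-4c$$
on a closed ball $\{|\eta-\eta_1|\le2\varrho\}\subset C$.

For $\varepsilon>0$, the path $e^{i\vartheta}(\eta-i\varepsilon\xi)$, $0\le\vartheta\le\pi/2$, stays in $\mathcal T$. Homogeneity thus gives $H(\varepsilon\xi+i\eta)=iH(\eta-i\varepsilon\xi)$, whose real part is $\varepsilon\,\xi\cdot\nabla H(\eta)+O(\varepsilon^2)$. Combine this with $L_h=L_{h+\delta}e^{-\delta B}$, (8) and (9). For each small $\varepsilon$ and all large $N$,
$$|L_h(N(\varepsilon\xi+i\eta))|\le e^{N\varepsilon(\xi\cdot z_0-3c)},\qquad|\eta-\eta_1|\le2\varrho.\tag{10}$$

Next insert the identity
$$e^{-N|z-z'|^2/2}=e^{N\varepsilon^2|\xi|^2/2+N\varepsilon\xi\cdot(z-z')}\,\frac N{2\pi}\int_{\mathbb R^2}e^{iN\sigma\cdot(z-z'+\varepsilon\xi)-N|\sigma|^2/2}d\sigma$$
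into the integral in (F2). Use (10) for $|\sigma|\le\varrho$ and (8) for $|\sigma|>\varrho$. For $|\eta'-\eta_1|\le\varrho$, the modulus of that integral is at most
$$e^{N\varepsilon^2|\xi|^2/2-N\varepsilon\xi\cdot z'}\Big(e^{N\varepsilon(\xi\cdot z_0-3c)}+e^{N\varepsilon H_h(\xi)-N\varrho^2/2}\Big).$$
For a small fixed $\varepsilon$ and $z'$ near $z_0$, this is at most $2e^{-N\varepsilon c}$. Hence $(z_0,\pm\eta_1)\notin WF_A(\mu_h)$.

*Step 3: the curve and the density.* We have $\eta_1\cdot z_0<K_h(\theta_1)$. Otherwise the first coordinate $x_0$ of $z_0$ would be a subgradient of $K_h$ at $\theta_1$. Then $x_0+\delta J'(\theta_1)$ would be a subgradient of $K_{h+\delta}$, contrary to (3).

By convexity, $t=\eta_1\cdot z$ therefore parametrizes $\partial E_h$ homeomorphically near $z_0$. Restrict $\mu_h$ and $x\mu_h$ to a small arc around $z_0$. By (F3), their images under $t$ have analytic densities $q$ and $q_1$ near $\eta_1\cdot z_0$. Moreover $q\not\equiv0$, since $z_0$ is in the support. The continuous function $x(t)=q_1(t)/q(t)$ is meromorphic, hence analytic. Finally, $(x,t)$ are linear coordinates of the plane and the zeros of $q$ are isolated. $\square$

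*Proof of Lemma 3.* *Step 1: smoothness.* For $\theta\in\Theta$, the face $\{z\in E_h:\xi_\theta\cdot z=K_h(\theta)\}$ is compact and meets the support. For $z_0$ in this face,
$$\xi_\theta\cdot(z_0+\delta z(\theta_1))-K_{h+\delta}(\theta)=\delta\big[J(\theta_1)+J'(\theta_1)(\theta-\theta_1)-J(\theta)\big].$$
Since $J$ is not affine, this is positive for suitable $\theta_1$ and small $\delta$. So Lemma 2 applies at every support point of the face.

These support points form an open and closed subset of the face, so they fill it. An analytic curve cannot be straight on only one side of a point, so the face is a single point $z_h(\theta)$. Thus $\Gamma_h=\{z_h(\theta):\theta\in\Theta\}$ is a strictly convex analytic arc with an analytic density, and $z_h=(K_h',\theta K_h'-K_h)$.

Choose an open interval $\Theta'\subset\Theta$ on which $J''\ne0$ and, for one value of $h$, the curvature and density are positive. Then every $K_h$ is analytic on $\Theta'$. Also $k_h=K_h''$ is positive there, being nonnegative and strictly monotone in $h$. Write the density of $\mu_h$ in the parameter $\theta$ as $g_h\sqrt{k_h}$.

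*Step 2: dependence on $h$.* We have
$$K_h(\theta)-\xi_\theta\cdot z_h(\theta')=\int_\theta^{\theta'}(t-\theta)k_h(t)\,dt.$$
Its derivatives of orders $2,3,4$ in $\theta'$ at $\theta'=\theta$ are $k_h,2k_h',3k_h''$. Mass away from $z_h(\theta)$ makes an exponentially small contribution to $L_h(w\xi_\theta)$. Laplace's method therefore gives
$$\sqrt{w/2\pi}\;e^{-wK_h(\theta)}L_h(w\xi_\theta)\to g_h(\theta),\qquad w\to\infty.$$
The left side is exponential-affine in $h$. Hence $g_h=e^{\psi_0+h\psi}$ on $\Theta'$, with $\psi_0$ and $\psi$ analytic.

To the next order, the left side is $g_h(1+e_h/w+O(w^{-2}))$, where
$$2k_he_h=\frac{g_h''}{g_h}-\frac{g_h'k_h'}{g_hk_h}-\frac{k_h''}{4k_h}+\frac{5(k_h')^2}{12k_h^2}.$$
The coefficient $e_h$ must be affine in $h$. For fixed $\theta$, the right side is rational in $h$, so it has no double pole at the root $h_*(\theta)$ of $k_h(\theta)=0$. Thus $k_h'(\theta)$ also vanishes at that root. Implicit differentiation gives $h_*'=0$.

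Replace $h$ by $|h-h_*|$ and redefine $J$, $z$ and $\psi$ accordingly. On $\Theta'$ we now have $k_h=hJ''$ and $z_h(\theta)=z_*+hz(\theta)$. On this arc $\mu_h$ is $\sqrt h\,e^{h\psi}\,dm$, where $m$ has a positive analytic density independent of $h$.

*Step 3: an exact square-root law.* Fix a compact interval $U\subset\Theta'$. For $\theta_0$ near its midpoint and $\varepsilon$ near $0$, the function $\Phi=\xi_{\theta_0}\cdot z+\varepsilon\psi$ has a unique maximum $M$ on $U$, and it is nondegenerate. The analytic Morse lemma gives, for small $s>0$,
$$m\{\theta\in U:\Phi>M-s\}=\sqrt s\sum_{n\ge0}c_n(\theta_0,\varepsilon)s^n,$$
where the series is jointly analytic and $c_0>0$. By Watson's lemma, as $\varepsilon\downarrow0$,
$$L_h(\xi_{\theta_0}/\varepsilon)\sim\sqrt\varepsilon\,e^{(\xi_{\theta_0}\cdot z_*+hM)/\varepsilon}\sum_{n\ge0}\Gamma(n+\tfrac32)\,c_n(\theta_0,\varepsilon)(\varepsilon/h)^n.$$

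The logarithm of the last sum must be affine in $h$ to every order in $\varepsilon$. Divide the sum by its first term. If some $c_n(\theta_0,\cdot)$ with $n\ge1$ were not identically zero, the first nonzero coefficient of the logarithm would be a polynomial in $1/h$ without constant term. Such a function is not affine. Hence $c_n\equiv0$ for all $n\ge1$.

Put $\xi=\xi_{\theta_0}/\varepsilon$ and $\Psi_\xi=\psi+\xi\cdot z$. For $\xi$ in an open subset of $\mathbb R^2$, we have shown that
$$m\{\theta\in U:\Psi_\xi>c\}=C_0(\xi)\sqrt{s},\qquad s=\max_U\Psi_\xi-c,\tag{11}$$
for small $s>0$. Both $C_0$ and the maximum are analytic in $\xi$.

*Step 4: the conic.* For $e\in\mathbb R^2$, let $N_n(\xi,c)=\int_{\{\Psi_\xi>c\}\cap U}(e\cdot z)^n\,dm$. The domain of integration is an interval. Differentiating its endpoints gives
$$e\cdot\nabla_\xi N_n=-\partial_cN_{n+1}.$$
Since $N_{n+1}$ vanishes at $s=0$, induction from (11) shows that $N_n$ is $\sqrt s$ times a polynomial in $s$ of degree at most $n$.

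Fix $\xi$ and regard $s=\max_U\Psi_\xi-\Psi_\xi$ as a function on the arc. Under $m$, the conditional law of $z$ given a small $s>0$ has two atoms. Its moments $\mathbb E[(e\cdot z)^n\mid s]=\partial_sN_n/\partial_sN_0$ are polynomials in $s$ of degree at most $n$.

In particular, $V=\operatorname{Var}(x\mid s)=V_1s+V_2s^2$. Here $V_1>0$, because the atoms are a distance of order $\sqrt s$ apart in $x$ and their weights tend to $1/2$. A two-point law satisfies
$$\operatorname{Cov}(x,y\mid s)^2=V\operatorname{Var}(y\mid s).$$
Each of the three quantities is $s$ times an affine function of $s$. It follows that $\operatorname{Cov}(x,y\mid s)=qV$ for a constant $q$, and that $\operatorname{Var}(y-qx\mid s)=0$. So $y-qx$ is an affine function of $s$. It is nonconstant because the arc is not straight. Therefore $s$, and with it $\psi$, is an affine function of $z$.

Put $\tilde x=x-\mathbb E[x\mid s]$, so that $(\tilde x,s)$ are affine coordinates of the plane. Let $M_n=\mathbb E[\tilde x^n\mid s]$. A centered two-point law satisfies
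$$\tilde x^2=(M_3/V)\,\tilde x+V,\qquad M_3^2=V(M_4-V^2).$$
If $V_2\ne0$, then $V$ has simple roots and so divides $M_3$. If $V_2=0$, then $\deg M_3\le2$ and $M_3(0)=0$. In both cases $M_3/V$ is affine in $s$. It is the sum of the two values of $\tilde x$, so it vanishes at $s=0$. Write it as $2\tau s$. Then $W=\tilde x-\tau s$ satisfies
$$W^2=V_1s+V_3s^2,\qquad\mathbb E[W\mid s]=-\tau s,\qquad V_3=V_2+\tau^2.$$

The first equation defines a nondegenerate conic. In the parameter $\sigma=\operatorname{sign}(W)\sqrt s$, the second equation and (11) give
$$m(d\sigma)=\text{const}\cdot\Big(1-\frac{\tau\sigma}{\sqrt{V_1+V_3\sigma^2}}\Big)d\sigma.$$
For $V_3=0$, take $t=\sigma$. For $V_3>0$, take $\sigma=\sqrt{V_1/V_3}\,\sinh(t/2)$. This gives the stated forms. For $V_3<0$, the conic is an ellipse. $\square$

*Proof of Lemma 4.* By analytic continuation, all of $(\Gamma_h-z_*)/h$ lies on the conic. It is the arc whose slopes range over $\Theta$, so it does not depend on $h$. Hence, throughout $\Theta$,
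$$z_h(\theta)=z_*+hz(\theta),\qquad K_h(\theta)=\xi_\theta\cdot z_*+hJ(\theta).$$

Suppose that $z(\theta)$ has a finite limit $z_\infty$ at an end of $\Theta$. Put $z_0=z_*+hz_\infty\in\operatorname{supp}\mu_h$. For small $\delta<0$,
$$z_0+\delta z(\theta_1)=z_*+(h+\delta)z_\infty+|\delta|\,(z_\infty-z(\theta_1)).$$
This point lies beyond the end of a chord of the strictly convex arc $\overline{\Gamma}_{h+\delta}$, so it is outside $E_{h+\delta}$. By Lemma 2, $\partial E_h$ follows the conic past $z_0$.

If the tangent at $z_0$ is not vertical, this gives supporting slopes beyond the end of $\Theta$, which is impossible. If it is vertical, the boundary turns back over itself, which is impossible for a convex epigraph. So both ends of $\Gamma_h$ go to infinity. This excludes the ellipse. It also shows that $\Gamma_h=\partial E_h$ is a whole parabola or a whole branch of a hyperbola. By analytic continuation, (4) describes all of $\mu_h$, with $t\in\mathbb R$.

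For the parabola, positivity forces $c_2=0$. Integrability forces $\psi=\text{const}-q(t-t_0)^2/2$ with $q>0$. Then $Z=\sqrt{qh}\,(t-t_0)$ is standard normal, and we obtain Type I with $\kappa=0$.

For the hyperbola, positivity forces $c_1,c_2\ge0$. Integrability forces $\psi=\text{const}-q_1e^t-q_2e^{-t}$, with $q_1,q_2\ge0$ not both zero.

If both are positive, translate $t$ so that $q_1=q_2=q$, and put $Z=\sqrt{8qh}\,\sinh(t/2)$. Its density is proportional to $\varphi(Z)(1+\rho\tanh(t/2))$, where $\rho=(c_1-c_2)/(c_1+c_2)$. By (5), this is Type I with $\kappa=1$ and $8qh$ in place of $h$.

If, say, $q_2=0$, integrability forces $c_2=0$. Then $Z^2=2q_1he^t$ is $\chi_1^2$, and $he^{-t}$ is a constant multiple of $h^2/Z^2$. This is Type II. $\square$

*Proof of Theorem 1.* Sufficiency follows from Proposition 1, since $\operatorname{Re}P>0$. Suppose now that the model is affine.

*Step 1: the pair $(R,Y)$.* Let $\mathcal N$ be the subspace of directions $e$ for which $e\cdot\nabla_vK_v$ is affine in $\theta$. By Lemma 1 and Assumption 1(i), $\mathcal N\ne\mathbb R^d$. Fix $v_0\in D$. For each $e\notin\mathcal N$, Lemma 4 shows that $e\cdot\nabla_vK_v$ is proportional to $K_{v_0}$ modulo affine functions of $\theta$. Hence $\mathcal N$ is a hyperplane.

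Apply Lemma 4 on one line through $v_0$ transverse to $\mathcal N$. Extend its parameter $h$ to an affine function that is constant along $\mathcal N$. Then $K_v=h(v)J$ modulo affine functions of $\theta$. Convexity gives $h\ge0$ on $D$, and so $h>0$ because $D$ is open.

By Lemma 1, we can choose an affine map $c$ such that $c(v)+aX+bZ^2$ has law $\mu_v$ both on this line and on $(v_0+\mathcal N)\cap D$. Both families have log-Laplace transforms on $C$ that are affine in $v$. They therefore coincide on all of $D$.

*Step 2: the other components.* Up to a fixed invertible linear map and a translation affine in $v$, we have $(R,Y)=h(v)\gamma_0(T)$. Here $T$ has a positive density on $\mathbb R$, and $\gamma_0(t)$ is $(t,t^2)$ or $(e^t,e^{-t})$. Put $\chi=0$ in the first case and $\chi=1$ in the second.

Let $G$ be a component of $v^+$. Take two states with indices $h_1\ne h_2$, and write $G=G_j(T)$ in state $j$. At their midpoint, the sum of two independent copies of $(R,Y)$ determines the unordered pair of values of $T$. It thus determines the sum of the two values of $G$. By (1) for $(R,Y,G)$, it follows that $G_1(t_1)+G_2(t_2)$ is almost everywhere a function of $h_1\gamma_0(t_1)+h_2\gamma_0(t_2)$.

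Put $\sigma_j(u)=u/h_j$ if $\chi=0$, and $\sigma_j(u)=\operatorname{arsinh}(u/h_j)$ if $\chi=1$. The map $(t,u)\mapsto(t_1,t_2)=(t+\sigma_1,t-\sigma_2)$ is a diffeomorphism of $\mathbb R^2$, and $h_1\gamma_0(t_1)+h_2\gamma_0(t_2)$ is even in $u$. Hence, almost everywhere,
$$G_1(t+\sigma_1)-G_1(t-\sigma_1)=G_2(t+\sigma_2)-G_2(t-\sigma_2).\tag{12}$$

When one of the four arguments is held fixed, the other three move with nonzero speed for $u$ near $0$. A measurable function on a bounded interval is bounded outside a set of arbitrarily small measure. So (12) shows that $G_1$ and $G_2$ are locally essentially bounded.

We may therefore mollify (12) in $t$ and expand at $u=0$. The coefficient of $u$ gives $G_1'/h_1=G_2'/h_2=:g$. The coefficient of $u^3$ gives
$$(h_1^{-2}-h_2^{-2})(g''-\chi g)=0.$$
Thus $G_j=\text{const}_j+h_j\,\Lambda\cdot\gamma_0$, with the same $\Lambda\in\mathbb R^2$ for $j=1,2$. These pairs form a finite-dimensional space, so the conclusion also holds before mollification.

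Two states with equal index can be compared with a third, so $\Lambda$ is the same on all of $D$. Therefore $G$ is a fixed linear form in $(R,Y)$ plus a function of $v$. That function is affine by additivity.

*Step 3: normalization.* We have $R=r+\lambda\cdot v+a_0X+\nu Z^2$. The return is strictly monotone along the conic, because the conic is a graph. For Type I this means $a_0\ne0$ and $|\nu|\le\kappa|a_0|$. Replace $(h,\kappa)$ by $(a_0^2h,|a_0|\kappa)$, and change the signs of $Z$ and $\rho$ if $a_0<0$. For Type II it means that $a_0X$ and $\nu Z^2$ do not have the same strict sign. Here $a_0\ne0$ by Assumption 1(i), and we absorb it into $h$ and the sign of $X$. This gives (2). $\square$

*Proof of Corollary 1.* Up to an exponential-affine factor, the characteristic function is the product of those of $(R_j,Y_j)$, evaluated at $(u,\alpha_j\cdot w)$. Each of these arguments ranges over $\mathbb R^2$. If the product is exponential-affine, no factor vanishes. Varying $v_j$ alone then shows that the $j$-th factor is exponential-affine, and Theorem 1 applies. The converse follows from Proposition 1. $\square$

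*Proof of Theorem 2.* In both parts, (1) shows that the conditional mean and variance of an affine model are affine in $v$.

(a) Let $g(s)=\ln\mathbb Ee^{i\sqrt sZ}$ for small $s\ge0$. By (1), $g(\sigma^2u^2)$ is affine in $\sigma^2$ on an open interval, for every small $u>0$. So $g$ is locally affine, and hence affine, on some interval $(0,s_0)$. Thus $g(s)=-s/2$. A characteristic function that agrees with $e^{-u^2/2}$ near zero is that of the standard normal law.

(b) *Step 1: each component is quadratic.* Let $G$ be a component of $v^+$, and put $\Phi_v(u)=\mathbb E_ve^{u\cdot R+i\tau G}$ for $u\in\mathbb C^k$. For small real $\tau$, the dichotomy gives $\Phi_v(0)\ne0$ for all $v$. These functions are entire of order at most two, and $\Phi_v\Phi_{v'}=\Phi_{\bar v}^2$.

Restrict them to a complex line through $0$. The order of vanishing at a given point is an integer-valued midpoint-affine function of $v$. Its increments are divisible by every power of two, so it is constant. Hadamard's factorization theorem on each such line now gives $\Phi_v=\Phi_{v'}e^{q_\tau}$, where $q_\tau$ is a polynomial of degree at most two.

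Given $v$, choose $v'$ with $\Sigma(v)-\Sigma(v')$ positive definite. The Hessian of $q_\tau$ tends to this matrix as $\tau\to0$. For small $\tau$, the function $\Phi_v(iy)$ therefore has Gaussian decay in $y\in\mathbb R^k$.

By Fourier inversion, $e^{i\tau G(x)}$ agrees almost everywhere with an entire function $\Omega$ satisfying $|\Omega(x)|\le Ce^{C|x|^2}$. Since $\Omega(x)\overline{\Omega(\bar x)}=1$, it has no zeros. Hence $\Omega=e^{i\tau p_\tau}$ for a real polynomial $p_\tau$ of degree at most two, and
$$G-p_\tau\in(2\pi/\tau)\mathbb Z\quad\text{almost everywhere}.$$

Take two small values $\tau,\tau'$ with irrational ratio. The polynomial $p_\tau-p_{\tau'}$ takes countably many values almost everywhere, so it is constant. Cosets of the two lattices meet in at most one point, so $G-p_\tau$ is almost everywhere constant. Thus
$$G=c(v)+a(v)\cdot X+X^\top W(v)X,$$
with $W(v)$ symmetric.

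*Step 2: the coefficients.* Near the origin,
$$\ln\mathbb E_ve^{u\cdot X+wG}=wc-\tfrac12\ln\det(I-2wW\Sigma)+\tfrac12(u+wa)^\top(\Sigma^{-1}-2wW)^{-1}(u+wa).\tag{13}$$
All cumulants are affine in $v$. Expanding (13) shows that so are
$$\Sigma W\Sigma,\quad\Sigma W\Sigma W\Sigma,\quad\Sigma a,\quad\operatorname{tr}\big((W\Sigma)^2\big)+\tfrac12a^\top\Sigma a,\quad c+\operatorname{tr}(W\Sigma).$$

We claim that if a vector $s(v)$ and the scalar $s^\top\Sigma^{-1}s$ are both affine, then $\Sigma^{-1}s$ is constant. Put $y=\Sigma(v_0)^{-1}s(v_0)$. The function $(s-\Sigma y)^\top\Sigma^{-1}(s-\Sigma y)$ is affine, nonnegative and zero at the interior point $v_0$. So it vanishes identically, which proves the claim.

Taking $s=\Sigma W\Sigma x$ for each fixed $x$ shows that $W\Sigma=:S^\top$ is constant. Then $a^\top\Sigma a$ is affine, and taking $s=\Sigma a$ shows that $a$ is constant. Finally, $c$ is affine. This is (7).

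Conversely, the form (7) is preserved by linear combinations. For it, $(\Sigma^{-1}-2wW)^{-1}=(I-2wS)^{-1}\Sigma$ and $\det(I-2wW\Sigma)=\det(I-2wS)$. So (13), continued to imaginary arguments, is affine in $v$. $\square$

*Proof of Proposition 2.* We argue by backward induction. Substituting (2) into the formula at time $t+1$ leaves the random factor $e^{uX+wZ^2}$. It is conditionally integrable, because $|S_n^\phi|\le1+S_n$. For $|\rho|<1$, the integrals in the proof of Proposition 1 converge absolutely only when $\operatorname{Re}p_\pm>0$. Proposition 1 therefore applies, and collecting terms gives the recursions. $\square$
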